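\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amssymb,mathrsfs,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}
\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\D{\mathbb D}
\newcommand\CP{\mathbb{CP}}
\newcommand\Gscr{\mathscr G}
\newcommand\Log{\operatorname{Log}}

\begin{document}

\begin{center}
{\bf\LARGE Stein Oka manifolds for which\\[1mm] the proper embedding theorem fails}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

{\small
\noindent{\bf Abstract}
For every $n\ge2$ we construct a smooth affine algebraic hypersurface $Y\subset\C^{n+1}$ which is an Oka manifold but receives no proper holomorphic map from $\C^2$, nor from the complement of a certain Cantor set in $\C$. This gives a negative answer, in all dimensions, to a question of Andrist, Forstneri\v c, Ritter and Wold. The complement of a sufficiently large compact set in $Y$ contains no Oka domain. In contrast, we show that the proper embedding theorem holds for every product of two Stein Oka manifolds of positive dimension.

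\smallskip
\noindent{\bf Keywords} Stein manifold, Oka manifold, proper holomorphic map, hyperbolicity

\smallskip
\noindent{\bf MSC (2020):} 32H35, 32Q56; 32M17, 32Q45

\smallskip
}

\section{Introduction}\label{sec:intro}

By the classical work of Remmert, Narasimhan and Bishop, a Stein manifold $X$ embeds properly holomorphically in $\C^n$ when $2\dim X<n$, and it immerses properly when $2\dim X=n$. The same is true if $\C^n$ is replaced by any $n$-dimensional Stein manifold with the density property or the volume density property. This is due to Andrist and Wold \cite{AW} for open Riemann surfaces, and to Andrist, Forstneri\v c, Ritter and Wold \cite{AFRW} (2016) and Forstneri\v c \cite{F19} (2019) in general.

Recall that a complex manifold $Y$ is {\em Oka} if every holomorphic map from a compact convex set in some $\C^m$ to $Y$ is a uniform limit of entire maps $\C^m\to Y$; see \cite[Chapter 5]{Fbook}. (A map on a compact set is called holomorphic if it is so on a neighbourhood.) This property provides holomorphic maps $X\to Y$ in every homotopy class. The question whether it also provides proper ones was raised in \cite[Section 1]{AFRW} and restated by Forstneri\v c and Kutzschebauch \cite[Problem 8.8]{FK}. Its weakest form is the following.

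\begin{problem}\label{pr:main}
Let $Y$ be a Stein Oka manifold. Does every Stein manifold $X$ admit a proper holomorphic embedding in $Y$ if $2\dim X<\dim Y$, and a proper holomorphic immersion if $2\dim X=\dim Y$?
\end{problem}

A second question left open in \cite{AFRW} is whether the complement of a compact holomorphically convex set in such a manifold $Y$ is Oka. A positive answer would imply the following condition (cf.\ \cite{FK}).

\begin{definition}\label{def:infinity}
A Stein manifold is {\em Oka at infinity} if each of its compact subsets lies in a compact set with Oka complement.
\end{definition}

Kusakabe \cite[Theorem 1.2]{K24} proved that Stein manifolds with the density property satisfy this condition. We show that both questions have a negative answer. Let
\begin{equation}\label{eq:E}
 r_j=10^{-2^j},\qquad E=\Big\{\sum_{j=0}^\infty\epsilon_jr_j:\epsilon_j\in\{0,1\}\Big\},\qquad S=\C\setminus E .
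\end{equation}
Thus $E$ is a Cantor set of length zero, and $S$ is an open Riemann surface.

\begin{theorem}\label{th:main}
For every $n\ge2$ there is a smooth connected affine algebraic hypersurface $Y\subset\C^{n+1}$ with the following properties.
\begin{enumerate}[\rm (a)]
\item $Y$ is an Oka manifold.
\item There is a compact set $L\subset Y$ such that no nonempty open subset of $Y\setminus L$ is Oka.
\item There is no proper holomorphic map $\C^2\to Y$.
\item There is no proper holomorphic map $S\to Y$.
\end{enumerate}
\end{theorem}

Hence no assumption on the codimension can repair Problem \ref{pr:main}, even if one asks only for proper maps and the source is a plane domain or is contractible. For $n=2$ one may take the surface
\begin{equation}\label{eq:surface}
 Y=\{(x,y,u)\in\C^3:(1-u)x^4+uy^4=1\};
\end{equation}
see Example \ref{ex:surface}. The obstruction disappears as soon as the target splits.

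\begin{theorem}\label{th:product}
Let $M=M_1\times M_2$, where $M_1$ and $M_2$ are connected Stein Oka manifolds of positive dimension. Then $M$ is Oka at infinity. Every continuous map from a Stein manifold $X$ to $M$ is homotopic to a proper holomorphic map in each of the following cases:
\begin{enumerate}[\rm (i)]
\item $2\dim X\le\dim M$. The map can then be chosen an immersion, and an embedding if the inequality is strict.
\item $\dim X<\dim M$ and $M$ is affine algebraic.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:ph}
Every Stein manifold $X$ of dimension $m\ge1$ admits a proper pluriharmonic map to $\R^{m+1}$. If $X$ is simply connected, it admits none to $\R^m$.
\end{corollary}

Proper pluriharmonic maps to $\R^{2m}$ were known; see \cite[Corollary 8.9]{FK}. For $M=(\C^*)^n$, the case used in the corollary, the Oka property at infinity is due to Du, Guo, Wang and Xie \cite{DGWX}. For general products we deduce it from the local characterization of Oka manifolds in the recent preprint of An, Du, Guo, Wang and Xie \cite{ADGWX}. The proof of Theorem \ref{th:main} does not depend on these two preprints.

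Our hypersurfaces contain affine lines, so the next question remains open.

\begin{problem}
Does every Stein Oka manifold of dimension at least two receive a proper holomorphic map from $\C$?
\end{problem}

An Oka target for which the Oka principle fails for proper maps was given by Drinovec Drnov\v sek and Forstneri\v c \cite[Example 1.3]{DF10}, but it is not Stein. The same paper shows that a smoothly bounded strongly pseudoconvex Stein domain $D$ maps properly to {\em every} Stein manifold of dimension at least $2\dim D$. In particular, for $n\ge4$ the ball of $\C^2$ maps properly to our $Y$, so the obstruction in (c) is not topological.

Our starting point is the method of Drinovec Drnov\v sek and Forstneri\v c \cite{DF23} for constructing proper maps which avoid unbounded convex sets. They alternate two steps: the boundary of a strongly pseudoconvex domain is pushed into a concave region of the target, and the Oka property of that region is then used to extend the map without leaving it. In the range of Problem \ref{pr:main} the first step works in any Stein target, so the problem turns on the concave regions near infinity. When they are Oka, the method gives Theorem \ref{th:product}. For Theorem \ref{th:main} we make them hyperbolic in all directions but one.

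The manifold $Y$ has a map $\pi$ to $\CP^{n-1}$ with general fibre $\C^*$. Over a hypersurface $Z\subset\CP^{n-1}$ the fibres are unions of lines. We show in Section \ref{sec:discs} that the projection of a disc lying far out in $Y$ can meet $Z$ only in a very restricted way. This gives a Schwarz lemma for $\pi$ near infinity. The rescaling arguments follow Brody \cite{Brody} and Green \cite{Green}, and related divisibility conditions on entire curves were studied by Corvaja and Zannier \cite{CZ}. The use of a thin Cantor set is modelled on Carleson's Picard theorem \cite{Carleson}.

Oka and dominability properties of fibrations in which $\C^*$ degenerates to $\C$ were studied by Buzzard and Lu \cite{BL} and Hanysz \cite{Hanysz}. As in Hanysz's work, the obstruction to lifting maps is the existence of a logarithm along a divisor. We remove it by cutting the divisor along an unbounded set whose complement is Oka (Sections \ref{sec:cut} and \ref{sec:Y}). For this we adapt to families the argument of Forstneri\v c and Wold \cite{FW} which supplies the Oka domains in \cite{DF23}.

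\section{An unbounded cut with Oka complement}\label{sec:cut}

We shall use two criteria of Kusakabe. The first is \cite[Theorem 1.4]{K21}. The second combines Theorem 2.3 and Lemma 5.1 of \cite{K24}.

\begin{theorem}\label{th:K}
A complex manifold $\Omega$ is Oka under either of the following assumptions.
\begin{enumerate}[\rm (i)]
\item $\Omega$ is covered by Oka open sets whose complements are closed complex subvarieties.
\item There are finitely many holomorphic submersions $\beta_j:\Omega\to B_j$, the kernels of whose differentials span $T\Omega$, with the following property. For every $j$ and every holomorphic map $f:K\to\Omega$ from a compact convex set there are a neighbourhood $U$ of $K$ and a holomorphic map $s:U\times\C^p\to\Omega$ such that $s(x,0)=f(x)$, and $s(x,\cdot)$ maps into the fibre of $\beta_j$ through $f(x)$ and is a submersion to it at $0$.
\end{enumerate}
\end{theorem}

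The next lemma is a version of \cite[Theorem 2.3]{FW} in which the obstacle depends on the parameter.

\begin{lemma}\label{lem:spray}
Let $K\subset\C^m$ be a compact convex set with nonempty interior, $A\subset K\times\C^2$ a compact polynomially convex set, and $\tau:K\to\C^*\times\C$ a holomorphic map whose graph misses $A$. Then there is a holomorphic map $s:\mathring K\times\C^2\to\C^*\times\C$ such that $s(x,0)=\tau(x)$, $s(x,\cdot)$ is locally biholomorphic at $0$, and $(x,s(x,t))\notin A$ for all $x$ and $t$.
\end{lemma}

\begin{proof}
Write $(x,v)$ for points of $\C^m\times\C^2$, and set
\[
 H=\{v_1=0\},\qquad \Gamma_r=\{(x,v):x\in K,\ |v-\tau(x)|\le r\}.
\]
The union $A\cup\Gamma_0$ is polynomially convex by \cite[Lemma 6.5]{F99}, applied to the graph of $\tau$ over a convex neighbourhood of $K$. It therefore has small polynomially convex neighbourhoods. Hence there are $r>0$ and a compact neighbourhood $A'$ of $A$ in $K\times\C^2$ such that $\Gamma_{2r}$ misses $A'\cup H$ and $A'\cup\Gamma_{2r}$ is polynomially convex. Let
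\[
 \theta(x,v)=\big(x,\tau(x)+\tfrac12(v-\tau(x))\big).
\]
We claim that there are holomorphic automorphisms of $\C^m\times\C^2$, preserving $x$ and fixing $H$ pointwise, which are arbitrarily close to $\theta$ on $\Gamma_{2r}$ and to the identity on $A'$.

The map to be approximated is the time-one map of the vertical vector field $V$ equal to $-(\log2)(v-\tau(x))$ near $\Gamma_{2r}$ and to $0$ near $A'$. Its forward flow keeps $A'\cup\Gamma_{2r}$ inside itself. By the Oka--Weil theorem applied to $V/v_1$, we can approximate $V$ near this set by finite sums $\sum p_i(x)V_i(v)$, where the $p_i$ are polynomials and the $V_i$ are polynomial vector fields on $\C^2$ vanishing on $\{v_1=0\}$. By Varolin's theorem \cite{Varolin} (see also \cite[Section 2]{FW}), each $V_i$ is a limit of Lie combinations of complete fields vanishing on this line. The factor $p_i(x)$ can be moved to one entry of each bracket, and this entry remains complete. The flow of a Lie combination of complete fields is approximable by compositions of their flows \cite[Section 4.8]{Fbook}. This proves the claim.

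We choose such automorphisms $\Phi_1,\Phi_2,\ldots$ inductively and put
\[
 \Phi^k=\Phi_k\circ\cdots\circ\Phi_1,\qquad \Psi_k=(\Phi^k)^{-1}\circ\theta^k,\qquad \Phi^0=\Psi_0=\mathrm{Id}.
\]
If the sum of the errors on $A'$ is small, then $\Phi^k(A)\subset A'$ for all $k$. Since $\theta^k(\Gamma_{2^kr})=\Gamma_r$, the compact set $\Psi_k(\Gamma_{2^kr})$ then misses $A\cup H$. Furthermore,
\[
 \Psi_{k+1}=(\Phi^k)^{-1}\circ(\Phi_{k+1}^{-1}\circ\theta)\circ\theta^k,
\]
and $\Phi_{k+1}^{-1}\circ\theta$ can be made as close to the identity on $\Gamma_r$ as we wish. So $\Psi_{k+1}$ can be made as close to $\Psi_k$ on $\Gamma_{2^kr}$ as we wish. With sufficiently fast convergence, the limit $\Psi(x,v)=(x,\psi_x(v))$ maps $K\times\C^2$ to the complement of $A\cup H$ and is close to the identity on $\Gamma_r$. By the implicit function theorem there is a holomorphic map $a$ on $\mathring K$, close to $\tau$, such that $\psi_x(a(x))=\tau(x)$ and $d\psi_x$ is invertible at $a(x)$. Take $s(x,t)=\psi_x(a(x)+t)$.
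\end{proof}

\begin{proposition}\label{prop:cut}
Let $F$ be a homogeneous polynomial of degree $d\ge1$ on $\C^n$, $n\ge2$, with $F(0,\ldots,0,1)\ne0$. Then the complement in $\C^n$ of the set
\begin{equation}\label{eq:T}
 T=\{z\in\C^n:F(z)=0,\ z_1\in(-\infty,0]\}
\end{equation}
is Oka.
\end{proposition}

\begin{proof}
Write $z=(z_1,z',z_n)$. For $c\in\C^{n-2}$ let $\beta_c(z)=z'-z_1c$. The kernels of finitely many of these linear maps span $\C^n$, so it suffices to verify the condition in Theorem \ref{th:K} (ii) for each $\beta_c$. Replacing $z'$ by $z'-z_1c$ preserves our assumptions, so we may take $c=0$.

Let $f=(f_1,f',f_n)$ be a holomorphic map from a compact convex set to $\C^n\setminus T$, and let $K$ be a compact convex neighbourhood of that set on which $f$ is still such a map. Pick $R>\max_K|f_1|$. The formula
\[
 v=(v_1,v_2)=\Big(\frac1{R-z_1},\frac{z_n}{R-z_1}\Big)
\]
identifies $\{(z_1,z_n):z_1\ne R\}$ with $\C^*\times\C$, and $z_1\in(-\infty,0]$ corresponds to $v_1\in(0,1/R]$. The function
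\[
 P(x,v)=F(Rv_1-1,\,v_1f'(x),\,v_2)=v_1^d\,F(z_1,f'(x),z_n)
\]
is holomorphic near $K\times\C^2$. As a polynomial in $v_2$ it has degree $d$ and constant leading coefficient. Hence
\[
 A=\{(x,v)\in K\times\C^2:v_1\in[0,1/R],\ P(x,v)=0\}
\]
is compact. It is the zero set of a holomorphic function on a compact convex set, so it is polynomially convex. The map $\tau$ obtained by writing $(f_1,f_n)$ in the coordinates $v$ has graph disjoint from $A$. Let $s=(s_1,s_2)$ be given by Lemma \ref{lem:spray}. Then
\[
 (x,t)\longmapsto\big(R-1/s_1(x,t),\ f'(x),\ s_2(x,t)/s_1(x,t)\big)
\]
avoids $T$ and has the required properties.
\end{proof}

\section{A family of Oka hypersurfaces}\label{sec:Y}

Let $F$ be as in Proposition \ref{prop:cut} and let $N\ge1$ be an integer. Set
\begin{equation}\label{eq:Y}
 G(z)=z_1^d+F(z),\qquad Y=\{(z,u)\in\C^n\times\C:G(z)+uF(z)^N=1\}.
\end{equation}

\begin{proposition}\label{prop:Oka}
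The hypersurface $Y$ is smooth, connected and Oka.
\end{proposition}

\begin{proof}
Where $F\ne0$, the $u$-derivative of $G+uF^N$ is nonzero. At points of $Y$ with $F=0$, its derivative along $\sum z_i\partial/\partial z_i$ equals $d$. Hence $Y$ is smooth. The set $Y\cap\{F=0\}=\{F=0,\ z_1^d=1\}\times\C$ has dimension $n-1$, and its complement in $Y$ is isomorphic to $\C^n\setminus\{F=0\}$. Hence $Y$ is connected.

For a $d$-th root of unity $\omega$ let
\[
 Y_\omega=\{(z,u)\in Y:F(z)\ne0\ \text{or}\ z_1=\omega\}.
\]
These Zariski open sets cover $Y$, and $(z,u)\mapsto(\omega z,u)$ maps $Y_1$ onto $Y_\omega$. By Theorem \ref{th:K} (i) it suffices to show that $Y_1$ is Oka.

Let $K\subset\C^m$ be a compact convex set, and let $f=(z,u)$ be a holomorphic map to $Y_1$ from a compact convex neighbourhood $K'$ of $K$. After composing $f$ with short flows of holomorphic vector fields on the Stein manifold $Y$, we may assume that $F\circ z\not\equiv0$. We have $z_1=1$ wherever $F\circ z=0$, so $z$ avoids the set $T$ in \eqref{eq:T}. By Proposition \ref{prop:cut} we can approximate $z$ on $K'$ by an entire map $\gamma:\C^m\to\C^n\setminus T$. Put $\phi=F(\gamma)^N\not\equiv0$. The function $G(\gamma)+u\phi$ is close to $1$ on $K'$, so
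\[
 h_0=\frac1d\Log\big(G(\gamma)+u\phi\big)
\]
is holomorphic and small there. Here $\Log$ is the principal branch. Since $\gamma$ avoids $T$, the function
\[
 h_1=\Log\gamma_1+\frac1d\Log\Big(1+\frac{F(\gamma)}{\gamma_1^d}\Big)
\]
is holomorphic on a neighbourhood of the whole divisor $\{\phi=0\}\subset\C^m$. It satisfies $e^{dh_1}=G(\gamma)$.

At the points of $K'\cap\{\phi=0\}$ the function $F\circ z$ is small. If the approximation is close enough, it follows by compactness that $z_1$ and $\gamma_1$ are close to $1$ at these points, so $h_1$ is small there. Near such a point, $h_0-h_1$ therefore differs by a nonvanishing factor from $e^{dh_0}-e^{dh_1}=u\phi$.

By Cartan's Theorem B there is an entire function $h_2$ such that $h_2-h_1$ is divisible by $\phi$ near $\{\phi=0\}$. Then $(h_0-h_2)/\phi$ is holomorphic on the interior of $K'$. Approximate it on $K$ by a polynomial $p$, and set
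\[
 h=h_2+p\phi,\qquad \tilde z=e^{-h}\gamma,\qquad \tilde u=e^{(N-1)dh}\,\frac{e^{dh}-G(\gamma)}{\phi}.
\]
Since $h\equiv h_1$ modulo $\phi$, the function $\tilde u$ is entire, and $\tilde z_1=1$ on $\{\phi=0\}$. Homogeneity gives $G(\tilde z)+\tilde uF(\tilde z)^N=1$. Thus $(\tilde z,\tilde u)$ maps $\C^m$ to $Y_1$. On $K$ we have
\[
 \frac{e^{dh}-G(\gamma)}\phi=u+\frac{e^{dh}-e^{dh_0}}\phi,
\]
and $(h-h_0)/\phi$ is as small as we wish by the choice of $p$. Hence $(\tilde z,\tilde u)$ is close on $K$ to $(e^{-h_0}\gamma,e^{(N-1)dh_0}u)$, which is close to $f$.
\end{proof}

\section{Holomorphic discs near infinity}\label{sec:discs}

We now choose $F$ and $N$. An {\em entire curve} will mean a nonconstant holomorphic map from $\C$. We give $\CP^{n-1}$ the Fubini--Study metric in which lines have area one, and $\D$ denotes the unit disc. We use Brody's lemma \cite{Brody} in the following form. If $g_j:\D\to\CP^{n-1}$ are holomorphic and $|g_j'(0)|\to\infty$, then after affine changes of the variable a subsequence converges locally uniformly on $\C$ to an entire curve.

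\begin{lemma}\label{lem:F}
For every $n\ge2$ there is a homogeneous polynomial $F$ on $\C^n$ with $F(0,\ldots,0,1)\ne0$ such that the hypersurfaces $Z=\{F=0\}$ and $Z'=\{G=0\}$ in $\CP^{n-1}$, with $G$ as in \eqref{eq:Y}, satisfy the following conditions.
\begin{enumerate}[\rm (i)]
\item None of the sets $Z$, $Z'$ and $\CP^{n-1}\setminus Z$ contains an entire curve.
\item Every nonconstant holomorphic map $\CP^1\to\CP^{n-1}$ sends at least four points to $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $n\ge3$, a general hypersurface of high degree in $\CP^{n-1}$ is Kobayashi hyperbolic \cite{Brotbek}, and so is its complement \cite{BD}. Let $Z$ be a union of $3n-2$ such hypersurfaces, no $n$ of which have a common point. For $n=2$ let $Z$ consist of four points. Then neither $Z$ nor its complement contains an entire curve. A rational curve meets all $3n-2$ components of $Z$, while three points lie on at most $3n-3$ of them. This gives (ii).

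Choose coordinates with $[0:\cdots:0:1]\notin Z$, let $F_0$ define $Z$, and take $F=cF_0$. As $c\to\infty$, the hypersurface $Z'=\{z_1^d/c+F_0=0\}$ tends to $Z$. By Brody's lemma it contains no entire curve when $c$ is large.
\end{proof}

Fix such an $F$. For a connected open set $U\subset\C$, let $\Gscr_N(U)$ be the set of holomorphic maps $g:U\to\CP^{n-1}$ such that
\begin{quote}
either $g(U)\subset Z$, or $G\circ g$ vanishes to order at least $N$ at every point of $g^{-1}(Z)$.
\end{quote}
Orders of vanishing are computed with local lifts to $\C^n\setminus\{0\}$. These classes decrease as $N$ increases, and they are preserved by precomposition with locally biholomorphic maps.

\begin{lemma}\label{lem:N}
If $N$ is large enough, then every map in $\Gscr_N(\C\setminus\{0,1\})$ is constant.
\end{lemma}

\begin{proof}
We first show that there are $N_0$ and $C_0$ such that $|g'(0)|\le C_0$ for all $g\in\Gscr_{N_0}(\D)$. Otherwise there are $g_j\in\Gscr_j(\D)$ with $|g_j'(0)|>j$. After rescaling and passing to a subsequence, they converge to an entire curve $g$. By Lemma \ref{lem:F} (i), $g$ lies neither in $Z$ nor in $Z'$, and $g(\zeta_0)\in Z$ for some $\zeta_0$. Apply Hurwitz's theorem on a small disc around $\zeta_0$. For large $j$ the function $F\circ g_j\not\equiv0$ has a zero in this disc, while the number of zeros of $G\circ g_j$ there, counted with multiplicity, stays bounded. This contradicts the definition of $\Gscr_j$.

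Let $N\ge N_0$ and $g\in\Gscr_N(\C\setminus\{0,1\})$. Passing to the universal covering, we see that $g$ is Lipschitz for the Poincar\'e metric of $\C\setminus\{0,1\}$, with a constant depending only on $C_0$. This metric has finite area, so the area of $g$ is at most a constant $C_1$ independent of $g$ and $N$. Hence $g$ extends to a holomorphic map on $\CP^1$ of degree at most $C_1$. Suppose that $g$ is nonconstant and $N>dC_1$. Then $g$ lies neither in $Z$ nor in $Z'$, and $G\circ g$ has fewer than $N$ zeros. Therefore $g^{-1}(Z)\subset\{0,1,\infty\}$, contrary to Lemma \ref{lem:F} (ii).
\end{proof}

\begin{example}\label{ex:surface}
Let $n=2$ and $F=z_2^4-z_1^4$, so $G=z_2^4$. Since $Z\cap Z'=\varnothing$, a nonconstant map in $\Gscr_1(\C\setminus\{0,1\})$ would omit the four points of $Z$, which is impossible by Picard's great theorem. Thus $N=1$ suffices, and \eqref{eq:Y} becomes the surface \eqref{eq:surface}.
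\end{example}

From now on, $N$ satisfies the conclusion of Lemma \ref{lem:N} and $Y$ is given by \eqref{eq:Y}. As $z\ne0$ on $Y$, we have a holomorphic map
\[
 \pi:Y\to\CP^{n-1},\qquad\pi(z,u)=[z].
\]
Its nonempty fibres are curves.

\begin{lemma}\label{lem:limit}
Let $U\subset\C$ be a connected open set. Let $f_j$ be holomorphic maps to $Y$, defined on any given compact subset of $U$ for large $j$. If $f_j\to\infty$ and $\pi\circ f_j\to g$ locally uniformly on $U$, then $g\in\Gscr_N(U)$.
\end{lemma}

\begin{proof}
Assume that $g(U)\not\subset Z$ and $g(\zeta_0)\in Z$. Choose a closed disc $\Delta$ around $\zeta_0$ which $g$ maps into a standard affine chart, with $g(b\Delta)\cap Z=\varnothing$. For large $j$ we can write $f_j=(\lambda_j\gamma_j,u_j)$ on $\Delta$, where $\lambda_j$ is a holomorphic function without zeros and the $\gamma_j$ converge uniformly to a lift $\gamma$ of $g$. The equation of $Y$ reads
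\begin{equation}\label{eq:lambda}
 \lambda_j^{-d}-G(\gamma_j)=u_j\lambda_j^{(N-1)d}F(\gamma_j)^N.
\end{equation}
On $b\Delta$ the functions $F(\gamma_j)$ are bounded away from zero. So a bound on $\big|\log|\lambda_j|\big|$ at a point of $b\Delta$ gives a bound on $f_j$ at that point. It follows that $\big|\log|\lambda_j|\big|\to\infty$ uniformly on $b\Delta$. The circle is connected and $\log|\lambda_j|$ is harmonic. Hence, along a subsequence, either $\lambda_j\to0$ or $\lambda_j\to\infty$ uniformly on $\Delta$.

By Hurwitz's theorem $F(\gamma_j)$ has a zero in $\Delta$, and at this zero $\lambda_j^{-d}=G(\gamma_j)$ is bounded. This excludes the first case. In the second case, \eqref{eq:lambda} shows that the holomorphic functions $u_j\lambda_j^{(N-1)d}$ converge uniformly on $b\Delta$, and hence on $\Delta$. In the limit, $G(\gamma)$ is divisible by $F(\gamma)^N$ near $\zeta_0$.
\end{proof}

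\begin{proposition}\label{prop:Schwarz}
There are a compact set $L\subset Y$ and a constant $C$ such that every holomorphic map $f:\D\to Y\setminus L$ satisfies $|(\pi\circ f)'(0)|\le C$. In particular, every entire curve in $Y\setminus L$ lies in a fibre of $\pi$.
\end{proposition}

\begin{proof}
Otherwise there are discs $f_j:\D\to Y$ tending uniformly to infinity with $|(\pi\circ f_j)'(0)|\to\infty$. Brody's lemma and Lemma \ref{lem:limit} give a nonconstant map in $\Gscr_N(\C)$. Its restriction to $\C\setminus\{0,1\}$ contradicts Lemma \ref{lem:N}. The last statement follows by applying the estimate to arbitrarily large discs.
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

Part (a) is Proposition \ref{prop:Oka}. Let $L$ and $C$ be as in Proposition \ref{prop:Schwarz}.

\begin{proof}[Proof of (b) and (c)]
Any two points of a connected Oka manifold lie on an entire curve. Hence $\pi$ would be constant on a connected Oka open subset of $Y\setminus L$. This is impossible because the fibres of $\pi$ are curves and $n\ge2$, and (b) follows.

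Suppose that $f:\C^2\to Y$ is proper and holomorphic. For large $|c|$ it maps the lines $\C\times\{c\}$ and $\{c\}\times\C$ to $Y\setminus L$, so $\pi\circ f$ is constant on each of them. By the identity principle $\pi\circ f$ is constant. Thus $f$ maps into a curve, and its nonempty fibres are compact analytic subsets of $\C^2$ of positive dimension. This contradiction proves (c).
\end{proof}

\begin{proof}[Proof of (d)]
Suppose that $f=(z,u):S\to Y$ is proper and holomorphic, so $f(\zeta)\to\infty$ as $\mathrm{dist}(\zeta,E)\to0$. Put $g=\pi\circ f$. In the first three steps we extend $g$ across $E$.

Call $a=\sum_{i<j}\epsilon_ir_i$, with $\epsilon_i\in\{0,1\}$, a {\em centre of level} $j$. Recall from \eqref{eq:E} that $r_{j+1}=r_j^2$. The points of $E$ with the same first $j$ digits as $a$ lie in $[a,a+2r_j]$. All other points of $E$ are at distance at least $r_{j-1}/2$ from $a$. Hence the annulus
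\[
 A_{j,a}=\{2r_j<|\zeta-a|<r_{j-1}/2\}
\]
lies in $S$. Let $\sigma_{j,a}=\{|\zeta-a|=\sqrt{r_{j-1}r_j}\}$ be its core circle. Let $P_{j,a}\subset S$ be the compact domain bounded by $\sigma_{j,a}$, $\sigma_{j+1,a}$ and $\sigma_{j+1,a+r_j}$. We only consider $j$ so large that $f(A_{j,a})\cap L=\varnothing$ for all $a$. The estimates below are uniform in $a$.

\smallskip
{\em Step 1: the annuli.} For $\zeta\in A_{j,a}$ put
\[
 t(\zeta)=\min\Big\{\log\frac{|\zeta-a|}{2r_j},\ \log\frac{r_{j-1}}{2|\zeta-a|}\Big\}.
\]
Proposition \ref{prop:Schwarz}, applied to the disc $\xi\mapsto f(a+(\zeta-a)e^{t(\zeta)\xi})$, gives $|\zeta-a|\,|g'(\zeta)|\le C/t(\zeta)$. On $\sigma_{j,a}$ we have $t=2^{j-2}\log10-\log2$. Integration yields, for every $R>0$,
\begin{equation}\label{eq:annuli}
 \mathrm{length}(g|_{\sigma_{j,a}})=O(2^{-j}),\qquad \mathrm{area}(g|_{A_{j,a}\cap\{t\ge R\}})\le4\pi C^2/R.
\end{equation}

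\smallskip
{\em Step 2: the area of $g$ on $P_{j,a}$ tends to zero.} Take any sequence of centres $a_j$ of levels $j\to\infty$, and put $f_j(\xi)=f(a_j+r_j\xi)$. On any compact subset of $\C\setminus\{0,1\}$ these maps are defined for large $j$ and tend uniformly to infinity. By Proposition \ref{prop:Schwarz} the sequence $\pi\circ f_j$ is normal. By Lemmas \ref{lem:limit} and \ref{lem:N} all its limits are constant. Hence, for fixed $R$, the area of $\pi\circ f_j$ on
\[
 \{|\xi|\le2e^R,\ \ |\xi|\ge e^{-R}/2,\ \ |\xi-1|\ge e^{-R}/2\}
\]
tends to zero. The rest of $P_{j,a_j}$ lies in the parts $\{t\ge R\}$ of three annuli, so by \eqref{eq:annuli} it contributes at most $12\pi C^2/R$. As $R$ is arbitrary, the claim follows.

\smallskip
{\em Step 3: extension of $g$.} By compactness there is $c>0$ such that, for any three points of $\CP^{n-1}$, some hyperplane has distance at least $2c$ from all of them. Write $P=P_{j,a}$. For large $j$, \eqref{eq:annuli} gives a hyperplane $\Lambda=\{\ell=0\}$ at distance at least $c$ from $g(bP)$. Let $\nu$ be the number of points of $P\cap g^{-1}(\Lambda)$, counted with multiplicity. By the Poincar\'e--Lelong formula, with the usual normalization of $d^c$,
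\[
 \nu=\mathrm{area}(g|_P)+\int_{bP}g^*d^c\log\frac{|\ell(z)|^2}{|z|^2}.
\]
At distance at least $c$ from $\Lambda$, the norm of the $1$-form is bounded in terms of $c$. By Steps 1 and 2 the right hand side tends to zero. Hence $\nu=0$ for large $j$.

Thus $g$ maps $P$ to $\CP^{n-1}\setminus\Lambda$, which we identify with $\C^{n-1}$ by a unitary change of homogeneous coordinates. The set $g(bP)$ lies in a ball whose radius depends only on $c$. So each component function of $g$ maps the three boundary circles into three discs of radius $O(2^{-j})$. By the argument principle it maps all of $P$ into the union of these discs. Since $P$ is connected,
\[
 \mathrm{diam}\,g(P_{j,a})=O(2^{-j}).
\]
Every point of $S$ inside $\sigma_{j,a}$ is joined to this circle by a finite chain of adjacent domains $P_{i,a'}$, one for each of the levels $i=j,j+1,\ldots$ that occur. Hence the oscillation of $g$ on the part of $S$ inside $\sigma_{j,a}$ is $O(2^{-j})$, and $g$ extends continuously to $\C$. Since $E$ has length zero, the extension is holomorphic by Painlev\'e's theorem.

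\smallskip
{\em Step 4: the contradiction.} Assume first that $g(\C)\not\subset Z$. Since $E$ is compact and infinite, there is $p\in E$ with $g(p)\notin Z$. On a small disc $\Delta$ around $p$ choose a holomorphic lift $\gamma$ of $g$, and write $z=\lambda\gamma$ on $\Delta\setminus E$. The function $F(\gamma)$ is bounded away from zero. As in the proof of Lemma \ref{lem:limit}, it follows that $\big|\log|\lambda|\big|\to\infty$ at $E$. Shrink $\Delta$ so that $|\lambda|\ne1$ on the connected set $\Delta\setminus E$. Then one of the functions $\lambda,1/\lambda$ is bounded, has no zeros in $\Delta\setminus E$, and tends to $0$ at $E\cap\Delta$. By Painlev\'e's theorem it extends holomorphically to $\Delta$. The zeros of the extension accumulate at $p$, which is impossible.

Assume now that $g(\C)\subset Z$. Then $G\circ z=1$ on $S$, so $g(\C)\not\subset Z'$ and we can pick $p\in E$ with $g(p)\notin Z'$. In the same notation $\lambda^dG(\gamma)=1$, so $z$ is bounded near $p$. Hence $u\to\infty$ at the points of $E$ near $p$, and the function $1/u$ gives the same contradiction.
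\end{proof}

\section{Proof of Theorem \ref{th:product}}\label{sec:product}

We use the following consequence of \cite[Theorem 1.3 and Lemma 2.1]{ADGWX}. A complex manifold $\Omega$ is Oka if every point $y\in\Omega$ has a neighbourhood $V$ and finitely many holomorphic maps $s_i:V\times\C\to\Omega$ such that $s_i(\cdot,0)$ is the inclusion and the vectors $\partial_ts_i(y,0)$ span $T_y\Omega$.

\begin{lemma}\label{lem:product}
If $L_i\subset M_i$ $(i=1,2)$ are compact sets, then $\Omega=M\setminus(L_1\times L_2)$ is Oka.
\end{lemma}

\begin{proof}
Let $(y_1,y_2)\in\Omega$. By symmetry we may assume that $y_1\notin L_1$. Put $n_i=\dim M_i$ and fix a unit vector $p\in\C^{n_2}$. The Oka property with jet interpolation gives holomorphic maps $g_i:\C^{n_i}\to M_i$ with $g_1(0)=y_1$, $g_2(p)=y_2$ and $g_2(0)\notin L_2$, such that $dg_1(0)$ and $dg_2(p)$ are invertible. Choose $\delta>0$ such that $g_i$ maps the ball of radius $2\delta$ around $0$ to $M_i\setminus L_i$.

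The Mittag-Leffler function $\beta(t)=\sum_kt^k/\Gamma(1+k/2)$ satisfies $\beta(0)=1$ and $\beta'(0)\ne0$, and it tends to $0$ at infinity in the closed left halfplane. So $\beta(-t)$ is bounded on the set $\{|\beta(t)|\ge\delta\}$. For small $\epsilon>0$, the function $\alpha(t)=\epsilon(\beta(-t)-1)$ therefore satisfies $\min\{|\alpha|,|\beta|\}<\delta$ on $\C$. For $(z,w)$ near $(0,p)$ and unit vectors $e\in\C^{n_1}$, $e'\in\C^{n_2}$, the maps
\[
 t\mapsto\big(g_1(z+\alpha(t)e),\,g_2(\beta(t)w)\big),\qquad t\mapsto\big(g_1(z),\,g_2(w+te')\big)
\]
send $\C$ to $\Omega$. They start at $(g_1(z),g_2(w))$, and their initial velocities span the tangent space.
\end{proof}

We now apply the method of \cite{DF23}. Its two steps take the following form. Here $X$ is a Stein manifold, $\rho$ is a strongly plurisubharmonic Morse exhaustion function on $M$, and $M^c=\{\rho>c\}$.

\begin{enumerate}[\rm (A)]
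\item {\em Pushing} (\cite[Theorem 1.1 and its proof]{DF10}; see also \cite[proof of Lemma 2.2]{AFRW}). Let $D\Subset X$ be a smoothly bounded strongly pseudoconvex domain, $K\subset D$ a compact set, and $f:\bar D\to M$ a holomorphic map with $f(\bar D\setminus\mathring K)\subset M^c$. Assume that $2\dim X\le\dim M$, or that $\dim X<\dim M$ and $\rho$ has no critical points in $M^c$. Then $f$ can be approximated uniformly on compacts in $D$ by proper holomorphic maps $g:D\to M$ with $g(D\setminus\mathring K)\subset M^c$.
\item {\em Extension} (\cite[Theorem 1.3]{F23}). Let $\Omega\subset M$ be an Oka domain and $K\subset X$ a compact holomorphically convex set. A continuous map $X\to M$ which is holomorphic near $K$ and sends $X\setminus\mathring K$ to $\Omega$ is homotopic to a holomorphic map sending $X\setminus\mathring K$ to $\Omega$. The homotopy can be chosen arbitrarily small on $K$.
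\end{enumerate}

\begin{proof}[Proof of Theorem \ref{th:product}]
Lemma \ref{lem:product} shows that $M$ is Oka at infinity. In case (ii) we take for $\rho$ the squared distance from a generic point of the ambient space, minus a constant, so that there are no critical points in $M^0$. Choose regular values $0<c_0<c_1<\cdots\to\infty$ of $\rho$ and Oka domains $\Omega_k$ with
\[
 M^{c_{k+1}}\subset\Omega_k\subset M^{c_k}.
\]
All domains in $X$ below are regular sublevel sets of a fixed strongly plurisubharmonic Morse exhaustion function. Up to homotopy, $X$ is obtained from such a domain $D$ by attaching cells of dimension at most $\dim X$. On the other hand, the pair $(M,M^{c_k})$ is $(\dim M-1)$-connected by Morse theory. Hence a continuous map $X\to M$ sending $bD$ to $M^{c_k}$ can be deformed, without changing it near $\bar D$, to one sending $X\setminus D$ to $M^{c_k}$.

In particular, the given map is homotopic to a holomorphic map $f_0:X\to\Omega_0$. Put $D_0=\varnothing$. Suppose that $f_k:X\to M$ is holomorphic and $f_k(X\setminus D_k)\subset M^{c_k}$. Choose a large domain $D\Supset D_k$. By (A) there is a proper holomorphic map $g:D\to M$ with $g(D\setminus D_k)\subset M^{c_k}$ which approximates $f_k$ on a compact deformation retract of $D$ containing $\bar D_k$. Then $g$ is homotopic to $f_k|_D$ by a homotopy that is small on $\bar D_k$.

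Pick $D_{k+1}\Subset D$ so close to $D$ that $g(bD_{k+1})\subset M^{c_{k+2}}$. Extend $g$ from a neighbourhood of $\bar D_{k+1}$ to a continuous map $X\to M$ which is homotopic to $f_k$ and sends $X\setminus D_{k+1}$ to $M^{c_{k+2}}\subset\Omega_{k+1}$. Now (B) gives a holomorphic map $f_{k+1}:X\to M$ with
\[
 f_{k+1}(\bar D_{k+1}\setminus D_k)\subset M^{c_k},\qquad f_{k+1}(X\setminus D_{k+1})\subset M^{c_{k+1}}.
\]
It is joined to $f_k$ by a homotopy which is as small as we wish on $\bar D_k$.

We choose the domains $D_k$ to exhaust $X$. If the approximations are close enough, the maps $f_k$ converge to a holomorphic map $f$ in the given homotopy class with $f(\bar D_{k+1}\setminus D_k)\subset M^{c_k}$ for all $k$. Thus $f$ is proper. In case (i), the transversality theorem for maps to Oka manifolds \cite[Sections 8.8 and 8.9]{Fbook} lets us make each $f_k$ an immersion on $\bar D_k$, injective if $2\dim X<\dim M$. With fast convergence these properties pass to $f$.
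\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ph}]
Theorem \ref{th:product} (ii) gives a proper holomorphic map $(f_0,\ldots,f_m):X\to(\C^*)^{m+1}$. Then $(\log|f_0|,\ldots,\log|f_m|)$ is proper and pluriharmonic. If $X$ is simply connected, a proper pluriharmonic map $X\to\R^m$ is the real part of a holomorphic map $h:X\to\C^m$. This map is proper and equidimensional, hence surjective. But $h^{-1}(i\R^m)$ is compact, a contradiction.
\end{proof}

\end{document}
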